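\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[unicode]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}[dfn]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{fct}[dfn]{Fact}
\newtheorem{qst}[dfn]{Question}
\newtheorem*{clm}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\lc}{\mathsf{l}}
\newcommand{\rc}{\mathsf{r}}

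\title{Distality of the integers and the $p$-adic fields\\ with an arbitrary predicate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $R$ be any infinite set of integers. We prove that $(\Z;<,+,R)$ is distal if and only if $(\Qp;+,\cdot,p^\Z,p^R)$ is distal, if and only if the structure induced on $R$ by $(\Z;<,+)$ is distal. The same holds for NIP. This extends Okura's theorem on almost sparse sequences to all divisibility chains, to $\lfloor\theta^n\rfloor$ for every real $\theta>1$, and to $2^n+n$. In particular, $(\N;+,2^x)$ is distal. We then construct a sequence $R=(r_n)$ with $r_{n+1}/r_n\to2$ for which $(\Z;<,+,R)$ has NIP but has no distal expansion. This answers a question of Tong, and the construction also answers a question of Walsberg on expansions of $(\N;<)$.
\end{abstract}

\tableofcontents

\section{Introduction}

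Distality, introduced by Simon \cite{Simon2013}, is a strengthening of NIP under which definable families admit cell decompositions \cite{CS2015} and have the strong Erd\H{o}s--Hajnal property \cite{CSt2018}. Both $(\Z;<,+)$ and the $p$-adic fields are distal, and one would like to know which predicates can be added to them without losing this property.

The known results concern the sparse sequences of Sem\"enov \cite{Semenov1980}. Lambotte and Point \cite{LP2020} proved that $(\Z;<,+,R)$ has NIP when $R$ is sparse and eventually periodic modulo every integer, and Tong \cite{Tong} proved distality under the same hypotheses. Okura \cite{Okura} removed the periodicity assumption. He showed that $(\Z;<,+,R)$ and $(\Qp;+,\cdot,p^\Z,p^R)$ are distal for every almost sparse $R$, and that $(\Qp;+,\cdot,p^\Z)$ is distal. Tong also asked for a characterization of the sets $R$ for which $(\Z;<,+,R)$ is distal \cite[Problem 1.3]{Tong}, and whether this structure can have NIP without being distal \cite[Question 1.2]{Tong}. As he points out, the latter question had been left open even for expansions of $(\N;<)$; see Walsberg \cite[Question 11.16]{Walsberg}.

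Write $R_\ind$ for the structure on $R$ whose relations are the traces of the sets definable in $(\Z;<,+)$. Our main results are the following.

\begin{mainthm}\label{thm:A}
For every infinite $R\subseteq\Z$ and every prime $p$, the following are equivalent:
\begin{enumerate}
\item $R_\ind$ is distal.
\item $(\Z;<,+,R)$ is distal.
\item $(\Qp;+,\cdot,p^\Z,p^R)$ is distal.
\end{enumerate}
The same is true with NIP in place of distality. Both statements remain true if arbitrary further relations on $R$ are added to all three structures.
\end{mainthm}

\begin{mainthm}\label{thm:B}
The three structures above are distal in each of the following cases:
\begin{itemize}
\item $R$ is an infinite subset of a weakly sparse sequence (Definition \ref{dfn:weak}). This covers the almost sparse sequences, all increasing sequences with $r_n\mid r_{n+1}$, and all sequences $\alpha\theta^n+O(1)$ with real $\alpha>0$ and $\theta>1$.
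\item $R=\{2^n+n\mid n\in\N\}$.
\end{itemize}
Moreover, $(\N;+,2^x)$ is distal.
\end{mainthm}

\begin{mainthm}\label{thm:C}
There is an increasing sequence $R=(r_n)$ of positive integers with $r_{n+1}/r_n\to2$ such that $(\Z;<,+,R)$ and $(\Qp;+,\cdot,p^\Z,p^R)$ have NIP but have no distal expansion. There is also a graph $E$ on $\N$ such that $(\N;<,E)$ has NIP but has no distal expansion.
\end{mainthm}

Theorem \ref{thm:A} makes no assumption on the growth of $R$. It answers Tong's problem by a reduction to $R_\ind$, rather than by an arithmetic condition on $R$. Theorem \ref{thm:B} shows that the reduction can be carried out well beyond the almost sparse case; for instance, $2^n+n$ is one of the non-examples listed in \cite{Okura}. Theorem \ref{thm:C} answers the questions of Tong and Walsberg. It shows that the distality and NIP versions of Theorem \ref{thm:A} cannot be merged, even if one is allowed to enlarge the language.

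Section \ref{sec:Ds} gives a criterion for distality in terms of cells that may use boundedly many additional parameters from a fixed definable set. In Section \ref{sec:Z} we verify it for $(\Z;<,+,R)$. The point is that every quantifier can be restricted to $R$, whatever $R$ is. That section also treats the examples of Theorem \ref{thm:B}. Section \ref{sec:Q} deals with the $p$-adic fields. In Section \ref{sec:C} we prove Theorem \ref{thm:C} by hiding expander graphs of large girth beneath many layers of new vertices.

\subsection{Notation}

We let $\N=\{0,1,\dots\}$. Variables may be tuples, and $|x|$ is the length of $x$. \emph{Definable} means definable without parameters. We identify structures that have the same definable sets, and we understand expansions and reducts accordingly. If $\cD$ is a structure on a subset $D$ of $\cM$, then $(\cM,\cD)$ is the expansion of $\cM$ by $D$ and all relations of $\cD$. If $\cN$ is a structure on $\N$ or $\Z$, then $k^{\cN}$ is its isomorphic copy under $n\mapsto k^n$.

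Monster models are $\aleph_1$-big in the sense of \cite[Chapter 10]{Hodges}. Thus every structure interpretable in a monster model is $\aleph_1$-saturated and strongly $\aleph_1$-homogeneous.

\section{Distality}\label{sec:Ds}

\subsection{Generalities on distality}

Fix a structure $\cM$. A set $C\subseteq M^{|x|}$ \emph{decides} a formula $\varphi(x;y)$ over $A\subseteq M^{|y|}$ if, for each $a\in A$, the truth value of $\varphi(x;a)$ is constant on $C$.

\begin{dfn}
Let $D\subseteq M$ be definable and nonempty. A formula $\varphi(x;y)$ \emph{has $D$-cells} if there is a finite set $\Theta$ of formulas $\theta(x;y_1,\dots,y_k,z)$ with the following property. For every nonempty finite $A\subseteq M^{|y|}$ and every $b\in M^{|x|}$, there are $\theta\in\Theta$, $\overline a\in A^k$ and $d\in D^{|z|}$ such that $\theta(M;\overline a,d)$ contains $b$ and decides $\varphi$ over $A$. We call this set a \emph{$D$-cell for $\varphi$ over $A$ around $b$}. If $z$ can be taken to be empty, we speak simply of \emph{cells}.
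\end{dfn}

Cells are the strong honest definitions of Chernikov and Simon. The relative version is a variant of Tartarotti's distality relative to $D$ \cite{Tartarotti}, in which $d$ is required to be a definable function of $b$ and $\overline a$.

\begin{fct}[{\cite[Theorem 21]{CS2015}, \cite[Proposition 1.9]{ACGZ}, \cite[Proposition 2.3]{Tong}}]
$\cM$ is distal if and only if every formula has cells, if and only if every formula $\varphi(x;y)$ with $|x|=1$ has cells.
\end{fct}

In particular, distality passes to the structure induced on a definable set. The same is true of NIP and dp-minimality, and these two properties also pass to reducts.

\begin{fct}[\cite{Simon2015}]
$\cM$ has NIP if and only if, for every $\varphi(x;y)$ with $|x|=1$, the number of $\varphi$-types over a finite set $A$ is bounded by a polynomial in $|A|$. In that case such a bound holds for any $|x|$, and it depends only on the VC-dimension of $\varphi$.
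\end{fct}

\begin{fct}[\cite{Simon2011,Simon2013}]\label{fct:dp}
A linear order with any family of unary predicates is dp-minimal. A dp-minimal expansion of a linear order is distal. The structures $(\N;+)$, $(\Z;<,+)$ and $(\Qp;+,\cdot)$ are distal.
\end{fct}

\begin{fct}[Chernikov and Starchenko \cite{CSt2018}]\label{fct:EH}
For every formula $\varphi(x;y)$ in a distal structure there is $\delta>0$ with the following property. Any finite sets $X$ and $Y$ of tuples have subsets $X'$ and $Y'$ with $|X'|\ge\delta|X|$ and $|Y'|\ge\delta|Y|$ such that the truth value of $\varphi$ is constant on $X'\times Y'$.
\end{fct}

\subsection{Criterion for distality}

Let $D\subseteq M$ be an infinite definable set, and let $\cD$ be a structure on $D$ whose relations are definable in $\cM$. We assume that every element of $D$ is definable in $\cD$.

\begin{dfn}\label{dfn:over}
$\cM$ is \emph{distal over $\cD$} if the following conditions hold:
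\begin{enumerate}
\item For every $\cM$-formula $\psi(z;y)$ there are a $\cD$-formula $\chi(z;w)$ and an $\cM$-definable function $h:M^{|y|}\to D^{|w|}$ such that
\[
\cM\models\psi(d;a)\iff\cD\models\chi(d;h(a))
\]
for all $d\in D^{|z|}$ and $a\in M^{|y|}$.
\item Every $\cM$-formula $\varphi(x;y)$ with $|x|=1$ has $D$-cells.
\end{enumerate}
\end{dfn}

Condition (1) implies that $\cD$ is the structure induced on $D$ by $\cM$. To verify it, we may use different pairs $(\chi,h)$ on the parts of a finite definable partition of $M^{|y|}$, since an extra coordinate of $h$ can record the part.

\begin{lem}\label{lem:enrich}
If $\cM$ is distal over $\cD$ and $\cD'$ is any expansion of $\cD$, then $(\cM,\cD')$ is distal over $\cD'$.
\end{lem}

\begin{proof}
We may take the languages to be relational. We first show that every $(\cM,\cD')$-formula is equivalent to one of the form $\chi(f(x))$, where $\chi$ is a $\cD'$-formula and $f$ is an $\cM$-definable function into a power of $D$.

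For a relation of $\cM$, let $f$ be its characteristic function, with two fixed elements of $D$ as values. For a relation of $\cD'$, let $f$ record whether $x$ is a tuple from $D$, and if so, record $x$. For Boolean combinations, concatenate the functions. For a quantifier, apply condition (1) to the $\cM$-formula $\exists x\,(f(x,y)=z)$, obtaining $\chi_0$ and $h$. Then
\[
\exists x\,\chi(f(x,y))\iff\cD'\models\exists z\,\bigl(\chi(z)\wedge\chi_0(z;h(y))\bigr),
\]
which has the required form.

Now consider a formula $\chi(f(x,y))$. Apply condition (1) to $f(x,y)=z$, with $(x,z)$ ranging over $D$, obtaining $\chi_1$ and $h_1$. For $x$ from $D$, our formula is equivalent to the $\cD'$-formula $\exists z\,(\chi(z)\wedge\chi_1(x,z;h_1(y)))$. This proves (1) for $\cD'$.

For (2), let $|x|=1$ and let $A$ and $b$ be given. Take a $D$-cell around $b$ for the $\cM$-formula $f(x,y)=z$ over the set $\{(a,f(b,a))\mid a\in A\}$. It is defined with boundedly many parameters from $A$ and $D$. On this cell $f(x,a)=f(b,a)$ for all $a\in A$, so it decides $\chi(f(x,y))$ over $A$.
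\end{proof}

\begin{thm}\label{thm:criterion}
Suppose that $\cM$ is distal over $\cD$, and let $\cD'$ be any expansion of $\cD$. Then $(\cM,\cD')$ is distal if and only if $\cD'$ is distal, and it has NIP if and only if $\cD'$ has NIP.
\end{thm}

\begin{proof}
By Lemma \ref{lem:enrich} we may assume that $\cD'=\cD$. Both properties pass from $\cM$ to the induced structure $\cD$.

Conversely, let $\Theta$ provide $D$-cells for $\varphi(x;y)$, where $|x|=1$. For $\theta\in\Theta$, put
\begin{align*}
\psi^+_\theta(z;\overline y,y)&:=\forall x\,\bigl(\theta(x;\overline y,z)\to\varphi(x;y)\bigr),\\
\psi^-_\theta(z;\overline y,y)&:=\forall x\,\bigl(\theta(x;\overline y,z)\to\neg\varphi(x;y)\bigr).
\end{align*}
Given $A$ and $b$, choose a $D$-cell $\theta(M;\overline a,d)$ over $A$ around $b$. For all $a\in A$ we have
\begin{equation}\label{eq:psi}
\varphi(b;a)\iff\psi^+_\theta(d;\overline a,a),\qquad
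\neg\varphi(b;a)\iff\psi^-_\theta(d;\overline a,a).
\end{equation}

Suppose that $\cD$ is distal. Use condition (1) to rewrite $\psi^\pm_\theta(z;\overline y,y)$ as $\chi^\pm(z;h^\pm(\overline y,y))$. Let $C\subseteq D^{|z|}$ be the intersection of two cells of $\cD$ around $d$, one for each $\chi^\pm$ over $h^\pm(\{\overline a\}\times A)$. Then $C$ decides both $\psi^\pm_\theta$ over $\{\overline a\}\times A$. Moreover, $C$ is defined by one of finitely many $\cM$-formulas, independent of $A$ and $b$, with parameters from $A$. The same is therefore true of
\[
C^*=\bigcup_{d'\in C}\theta(M;\overline a,d').
\]
This set contains $b$. By \eqref{eq:psi} and the choice of $C$, it decides $\varphi$ over $A$. Hence $\cM$ is distal.

Suppose that $\cD$ has NIP. By \eqref{eq:psi}, the $\varphi$-type of $b$ over $A$ is determined by $\theta$, $\overline a$ and the $\psi^+_\theta$-type of $d$ over $\{\overline a\}\times A$. By condition (1), the number of possibilities is bounded by a polynomial in $|A|$.
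\end{proof}

\begin{rmk}
The construction of $C^*$ adapts the proof of \cite[Proposition 1.9]{ACGZ}. Preservation of NIP under enrichment of a stably embedded set is due to Jahnke and Simon \cite[\S2]{JS}; see also \cite{CDHJR}.
\end{rmk}

\section{\texorpdfstring{$(\Z;<,+)$}{(Z;<,+)} with an arbitrary predicate}\label{sec:Z}

By a Presburger formula or function we mean one definable in $(\Z;<,+)$. We use the classical fact that every Presburger formula is equivalent to a Boolean combination of linear inequalities and congruences.

\subsection{Bounded formulas and distality}

Fix an infinite set $R\subseteq\Z$. A formula is \emph{bounded} if it has the form
\[
Q_1z_1\in R\ \dots\ Q_mz_m\in R\ \ \beta(x,z),
\]
where the $Q_i$ are quantifiers and $\beta$ is a Presburger formula. Up to equivalence, bounded formulas include $R(x)$ and are closed under Boolean operations, quantification over $R$, and substitution of Presburger functions.

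\begin{lem}\label{lem:change}
Let $\varphi(x;y)$ be bounded, with $|x|=1$ and $m$ quantifiers over $R$. There are $n\ge1$ and finitely many Presburger functions $t_i(y,z)$ with the following property. If $\varphi(u;a)$ and $\varphi(u+n;a)$ have different truth values, then both $u$ and $u+n$ belong to
\[
T(a)=\bigcup_i\{t_i(a,d)\mid d\in R^m\}.
\]
\end{lem}

\begin{proof}
Write the matrix $\beta(x,y,z)$ as a Boolean combination of congruences, formulas without $x$, and inequalities $x\le s(y,z)$ with $s$ a Presburger function. Let $n$ be a common multiple of the moduli. If $\varphi(u;a)$ and $\varphi(u+n;a)$ differ, then so do $\beta(u,a,d)$ and $\beta(u+n,a,d)$ for some $d\in R^m$. Hence $u\le s(a,d)<u+n$ for one of the functions $s$. Take the functions $s+j$ with $|j|\le n$.
\end{proof}

\begin{prop}\label{prop:bounded}
Every formula of $(\Z;<,+,R)$ is equivalent to a bounded formula.
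\end{prop}

\begin{proof}
It suffices to treat $\exists x\,\varphi(x;y)$ with $\varphi$ bounded and $|x|=1$. Suppose that $\varphi(x;a)$ has a solution, and choose a solution $u$ with $|u|$ least. If $|u|\ge n$, then moving $u$ by $n$ towards $0$ gives a non-solution, so $u\in T(a)$. Thus $\exists x\,\varphi(x;y)$ is equivalent to
\[
\bigvee_{|j|<n}\varphi(j;y)\ \vee\ \bigvee_i\exists z'\in R^m\ \varphi(t_i(y,z');y).\qedhere
\]
\end{proof}

The choice of a least witness follows Cooper's elimination procedure \cite{Cooper}. For $(\Z;+)$ without the order, boundedness for arbitrary predicates is due to Conant and Laskowski \cite{CL}. The NIP part of the next theorem can also be deduced from boundedness using \cite[Corollary 2.5]{CS2013}.

\begin{thm}\label{thm:Z}
$(\Z;<,+,R)$ is distal over $R_\ind$. Consequently, for every expansion $\cR$ of $R_\ind$, the structure $(\Z;<,+,\cR)$ is distal (resp.\ has NIP) if and only if $\cR$ is distal (resp.\ has NIP).
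\end{thm}

\begin{proof}
We verify Definition \ref{dfn:over}. The second assertion then follows from Theorem \ref{thm:criterion}.

(1) Consider $\psi(w;y)$ with $w$ ranging over $R$. By Proposition \ref{prop:bounded} we may assume that $\psi$ is bounded, with bound variables $z$. Its matrix is a Boolean combination of inequalities $s(w,z)\le t(y)$ and congruences $s(w,z)\equiv t(y)\pmod n$, where $s$ is linear and $t$ is affine, with integer coefficients. Partition the tuples $y$ according to the residues of the $t(y)$, and according to which of the inequalities have a solution $(w,z)$ in $R$. Work on one part.

Each congruence is now a condition on $(w,z)$ alone, and each inequality without a solution is false. For any other inequality, the values of $s$ on its solutions in $R$ form a nonempty set of integers that is bounded above. Let $c(y)$ be a solution in $R$ maximizing $s$. We make $c$ definable by taking the first such solution in a fixed definable well-ordering of integer tuples. For $(w,z)$ in $R$,
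\[
s(w,z)\le t(y)\iff s(w,z)\le s(c(y)).
\]
The right-hand side is a relation of $R_\ind$ applied to $w$, $z$ and $c(y)$. As $z$ is quantified over $R$, this puts $\psi$ in the required form.

(2) Let $\varphi(x;y)$ be bounded with $|x|=1$, and take $n$ and $T$ from Lemma \ref{lem:change}. Given $A$ and $b$, let $C$ be the maximal arithmetic progression with difference $n$ that contains $b$ and decides $\varphi$ over $A$. If $C$ has a least element $u$, then $\varphi(u-n;a)$ and $\varphi(u;a)$ differ for some $a\in A$, so $u\in T(a)$. The same holds for a greatest element. Thus $C$ is defined by a congruence modulo $n$ and at most two inequalities with endpoints $t_i(a,d)$, where $a\in A$ and $d\in R^m$. So $\varphi$ has $R$-cells.
\end{proof}

\subsection{Weakly sparse sequences}

Let $(r_n)_{n\in\N}$ be a strictly increasing sequence of positive integers. An \emph{operator} is a function $A(n)=\sum_{i=0}^dz_ir_{n+i}$ with $z_i\in\Z$. We disregard finite changes to $R$, which do not affect the sets definable in $(\Z;<,+,R)$.

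\begin{dfn}\label{dfn:weak}
The sequence is \emph{weakly sparse} if:
\begin{enumerate}
\item There is $k$ such that $r_{n+k}\ge2r_n$ for all $n$.
\item For every operator $A$ there is $C\in\N$ such that each $n\ge C$ satisfies $|A(n)|\le C$ or $|A(n)|\ge r_{n-C}$.
\end{enumerate}
\end{dfn}

Both the alternative that holds in (2) and the sign of $A(n)$ may vary arbitrarily with $n$.

\begin{ex}\label{ex:weak}
\leavevmode
\begin{enumerate}
\item A sequence is almost sparse in the sense of \cite{Okura} if every operator $A$ is either eventually zero, or eventually of constant sign with $|A(n+\Delta)|>r_n$ for some $\Delta$ and all large $n$. This gives condition (2). Applied to $r_{n+1}-r_n$, it gives condition (1).
\item If $r_n\mid r_{n+1}$ for all $n$, then $r_{n+1}\ge2r_n$ and $A(n)$ is a multiple of $r_n$. So the sequence is weakly sparse. Here $r_{n+1}/r_n$ need not have a limit in $(1,\infty]$, whereas it does for almost sparse sequences \cite[Theorem 2.27]{Tong}.
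\item If $r_n=\alpha\theta^n+O(1)$ with $\alpha>0$ and $\theta>1$, then $A(n)=\alpha\theta^n\sum_iz_i\theta^i+O(1)$. This is either bounded or of the same order as $r_n$, so the sequence is weakly sparse. The sequence $\lfloor(3/2)^n\rfloor$ is not almost sparse, since $2r_{n+1}-3r_n$ is bounded but not eventually zero.
\end{enumerate}
\end{ex}

The next proof uses the domination argument that goes back to \cite{Semenov1980}.

\begin{lem}\label{lem:colors}
Let $R=(r_n)$ be weakly sparse. Under $r_n\mapsto n$, the structure $R_\ind$ is a reduct of the expansion of $(\N;<)$ by the unary sets $\{n\mid A(n)\le c\}$ and $\{n\mid r_n\equiv j\pmod l\}$, where $A$ is an operator, $c,j\in\Z$ and $l\ge1$.
\end{lem}

\begin{proof}
Congruences are Boolean combinations of sets of the second kind. For inequalities, we show by induction on $m$ that
\begin{equation}\label{eq:ineq}
A_1(n_1)+\dots+A_m(n_m)\le c
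\end{equation}
is definable in this expansion, for all operators $A_i$ and all $c$. This is clear for $m=1$.

Let $m\ge2$. Choose $C$ satisfying condition (2) for all the $A_i$, and choose $K$ and $d$ such that $|A_i(n)|\le Kr_{n+d}$ for all $i$ and $n$. By condition (1), there is $\Delta>C+d$ such that
\[
r_{n-C}>(m-1)Kr_{n-\Delta+d}+|c|\qquad\text{for all }n\ge\Delta.
\]
We distinguish three definable cases.

If $|A_i(n_i)|\le C$ for some $i$, we split according to the value of $A_i(n_i)$, absorb it into $c$, and apply the induction hypothesis.

If $n_j=n_i+e$ for some $i\ne j$ and $0\le e<\Delta$, we merge two terms into the operator $A_i(n)+A_j(n+e)$ and apply the induction hypothesis.

Otherwise, the largest index $n_i$ exceeds all the others by at least $\Delta$, and
\[
|A_i(n_i)|\ge r_{n_i-C}>|c|+\sum_{j\ne i}|A_j(n_j)|.
\]
In this case \eqref{eq:ineq} is equivalent to $A_i(n_i)\le0$.
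\end{proof}

\begin{thm}\label{thm:weak}
If $R$ is an infinite subset of a weakly sparse sequence, then $(\Z;<,+,R)$ is distal.
\end{thm}

\begin{proof}
By Lemma \ref{lem:colors}, $R_\ind$ is a reduct of the structure induced on a definable subset of a linear order with unary predicates. It is therefore dp-minimal. It defines a linear order, so it is distal by Fact \ref{fct:dp}. Now apply Theorem \ref{thm:Z}.
\end{proof}

\begin{rmk}\label{rmk:two}
For $r_n=(n+2)!$, the unary sets in Lemma \ref{lem:colors} are finite or cofinite. Thus Theorem \ref{thm:Z} applies to the copy on $R$ of any expansion of $(\N;<)$.

For $r_n=k^n$ with $k\ge2$, these sets are eventually periodic. Thus Theorem \ref{thm:Z} applies to $k^{\cN}$ for any expansion $\cN$ of $(\N;+)$. For example, $(\Z;<,+,k^\N)$ with multiplication restricted to $k^\N$ is distal. Hawthorne \cite{Hawthorne} raised the question of whether this structure has NIP.
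\end{rmk}

\subsection{Exponentiation}

Put $\log x=\lfloor\log_2\max(x,1)\rfloor$ for $x\in\N$.

\begin{fct}[Sem\"enov, Cherlin and Point; see \cite{CP,Point}]\label{fct:exp}
$(\N;+,2^x)$ has quantifier elimination in the language consisting of $2^x$, $\log$, and all functions and relations definable in $(\N;+)$.
\end{fct}

We express each formula in a distal reduct, after replacing every variable by finitely many of its iterated exponentials. A similar change of variables is used for fields with operators in \cite[\S7]{ACGZ}.

\begin{thm}\label{thm:exp}
$(\N;+,2^x)$ is distal. So is $(\Z;<,+,R)$ for $R=\{2^n+n\mid n\in\N\}$.
\end{thm}

\begin{proof}
Let $\cN_0=(\N;+)$, and let $\cN_{k+1}$ be the structure induced on $\N$ by $(\Z;<,+,2^{\cN_k})$. Every $\cN_k$ expands $(\N;+)$ and is a reduct of $(\N;+,2^x)$. By Remark \ref{rmk:two} and induction, every $\cN_k$ is distal. For $k\ge1$, the function $\lambda(x)=2^{\log x}$ is definable in $\cN_k$, because $2^\N$ is.

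Let $e_j$ be the $j$-th iterate of $x\mapsto2^x$, acting coordinatewise on tuples. By induction on $j\le k$:
\begin{equation}\label{eq:transport}
\text{if $X$ is definable in $\cN_{k-j}$, then $e_j(X)$ is definable in $\cN_k$.}
\end{equation}
Fix $k$ and write $\widehat x=(e_0(x),\dots,e_k(x))$.

\begin{clm}
Let $t(x)$ be a term in which $2^x$ and $\log$ are nested at most $h$ deep, and let $h\le j\le k-h$. Then $e_j(t(x))=F(\widehat x)$ for some function $F$ definable in $\cN_k$.
\end{clm}

We argue by induction on $t$. The claim is clear for a variable. If the outermost function is definable in $(\N;+)$, apply \eqref{eq:transport} to its graph. If $t=2^u$, then $e_j(t)=e_{j+1}(u)$, and the induction hypothesis applies to $u$ and $j+1$. If $t=\log u$, then $e_j(t)=e_{j-1}(\lambda(u))$. Here we use the induction hypothesis for $u$ and $j-1$, and apply \eqref{eq:transport} to the graph of $\lambda$, which is definable in $\cN_{k-j+1}$. This proves the claim.

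Let $\varphi(x;y)$ be any formula. By Fact \ref{fct:exp}, it is equivalent to a formula of $(\N;+)$ applied to terms, say of depth at most $h$. Take $k=2h$ and $j=h$. By the claim and \eqref{eq:transport}, $\varphi(x;y)$ is equivalent to $\psi(\widehat x;\widehat y)$ for some $\cN_k$-formula $\psi$. If $\Theta$ provides cells for $\psi$ in $\cN_k$, then the formulas $\theta(\widehat x;\widehat{y_1},\dots,\widehat{y_l})$ with $\theta\in\Theta$ provide cells for $\varphi$. Hence $(\N;+,2^x)$ is distal.

By Theorem \ref{thm:Z} applied to the predicate $\N$, the expansion of $(\Z;<,+)$ by the function $2^x$ on $\N$ is distal. This is the same structure as $(\Z;<,+,R)$, since $r_n=2^n+n$ satisfies
\[
n=2r_n-r_{n+1}+1,\qquad 2^n=r_{n+1}-r_n-1.\qedhere
\]
\end{proof}

\section{\texorpdfstring{$(\Qp;+,\cdot,p^\Z)$}{(Qp;+,x,pZ)} with arbitrary structure on \texorpdfstring{$p^\Z$}{pZ}}\label{sec:Q}

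\subsection{Facts}

The valuation $v_p$ is definable in the field $\Qp$, and we write $a<_vb$ for $v_p(a)<v_p(b)$. Let $P_n$ be the group of nonzero $n$-th powers. By Hensel's lemma, $1+p^m\Z_p\subseteq P_n$ for some $m$ depending on $n$. Define $\pi(a)=p^{v_p(a)}$ for $a\ne0$, and $\pi(0)=1$.

\begin{fct}[Mariaule \cite{Mariaule2017}]\label{fct:QE}
$(\Qp;+,\cdot,p^\Z)$ has quantifier elimination in the language $\{0,1,+,-,\cdot,(P_n)_{n\ge2},\pi\}$.
\end{fct}

In this section $\cD=(p^\Z;<_v,\cdot)$, which is isomorphic to $(\Z;<,+)$.

\subsection{The structure induced on \texorpdfstring{$p^\Z$}{pZ}}

We need a uniform version, for tuples, of results in \cite[Theorem 6.4]{Mariaule2018} and \cite[\S4.2]{Okura}. The proof uses their method of dominant terms.

\begin{lem}\label{lem:Qemb}
Condition (1) of Definition \ref{dfn:over} holds for $(\Qp;+,\cdot,p^\Z)$ and $\cD$.
\end{lem}

\begin{proof}
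Work in a monster model, in which $D$ denotes the interpretation of $p^\Z$. Let $K$ be a countable subfield closed under $\pi$, and put $\Gamma=K\cap D$. This group contains all standard powers of $p$. We show that tuples $b,c$ from $D$ with the same $\cD$-type over $\Gamma$ have the same type over $K$.

Let $H$ be the group generated by $\Gamma$ and $b$. Let $\sigma:H\to H'$ be the $\cD$-elementary group isomorphism that fixes $\Gamma$ and sends $b$ to $c$. Choose representatives $h_i$ for $H/\Gamma$. Every element of the ring $K[H]$ is a finite sum $\sum_ik_ih_i$ with $k_i\in K$.

If $i\ne j$ and $k_i,k_j\ne0$, then $\pi(k_ih_i)/\pi(k_jh_j)\notin\Gamma$. So the valuations of these two terms differ by a nonstandard amount. A nontrivial sum therefore has a dominant term $k_ih_i$. It follows that the sum is nonzero, has $\pi$-value $\pi(k_i)h_i$, and lies in the same coset of each $P_n$ as $k_ih_i$.

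The same holds for $H'$ with the representatives $\sigma(h_i)$. Dominant terms correspond, because $\sigma$ preserves $<_v$. Hence
\[
\sum_ik_ih_i\longmapsto\sum_ik_i\sigma(h_i)
\]
is a ring isomorphism $K[H]\to K[H']$ over $K$ that commutes with $\pi$. As $\sigma$ preserves the cosets of the $n$-th powers in $D$, we have $h_i/\sigma(h_i)\in P_n$ for every $n$. So this isomorphism also preserves each $P_n$. It is elementary by Fact \ref{fct:QE}, as required.

Now let $\psi(z;y)$ and a tuple $a$ be given, and let $K$ be the smallest subfield that contains $a$ and is closed under $\pi$. By compactness, the trace of $\psi(z;a)$ on $D$ is defined by a $\cD$-formula with parameters in $K\cap D$. These parameters are values of definable functions at $a$. So the trace is defined by $\chi(z;h(a))$ for some pair $(\chi,h)$ as in Definition \ref{dfn:over}. By compactness again, finitely many such pairs suffice for all $a$.
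\end{proof}

\subsection{Distality}

\begin{lem}\label{lem:Qcells}
Every formula $\varphi(x;y)$ of $(\Qp;+,\cdot,p^\Z)$ has $p^\Z$-cells.
\end{lem}

\begin{proof}
We may assume that $\varphi$ is quantifier-free, and we use induction on the number of occurrences of $\pi$. If there are none, $\varphi$ has cells because the field $\Qp$ is distal.

Otherwise, take an innermost occurrence and write $\varphi(x;y)$ as $\varphi'(x;y,\pi(F(x,y)))$, where $F$ is a polynomial and $\varphi'(x;y,w)$ has fewer occurrences of $\pi$. For $w\in p^\Z$, the condition $\pi(F(x,y))=w$ is expressed by the field formula $\eta(x;y,w)$ saying that either $v_p(F(x,y))=v_p(w)$, or $F(x,y)=0$ and $w=1$.

Given $A$ and $b$, put
\[
A'=\{(a,\pi(F(b,a)))\mid a\in A\}.
\]
Intersect a cell for $\eta$ with a $p^\Z$-cell for $\varphi'$, both over $A'$ and around $b$. The intersection is defined with boundedly many parameters from $A$ and $p^\Z$. On it, $\pi(F(x,a))=\pi(F(b,a))$ for all $a\in A$. Hence it decides $\varphi$ over $A$.
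\end{proof}

\begin{thm}\label{thm:Q}
Let $\cZ$ be any expansion of $(\Z;<,+)$. Then $(\Qp;+,\cdot,p^{\cZ})$ is distal (resp.\ has NIP) if and only if $\cZ$ is distal (resp.\ has NIP).
\end{thm}

\begin{proof}
By Lemmas \ref{lem:Qemb} and \ref{lem:Qcells}, $(\Qp;+,\cdot,p^\Z)$ is distal over $\cD$. Apply Theorem \ref{thm:criterion} with $\cD'=p^{\cZ}$.
\end{proof}

Taking $\cZ=(\Z;<,+)$ recovers Okura's theorem that $(\Qp;+,\cdot,p^\Z)$ is distal. Taking $\cZ=(\Z;<,+,\cR)$ and using Theorem \ref{thm:Z} proves Theorem \ref{thm:A}. Theorem \ref{thm:B} then follows from Example \ref{ex:weak} and Theorems \ref{thm:weak} and \ref{thm:exp}.

\section{NIP expansions with no distal expansion}\label{sec:C}

Expanders of large girth are a known source of graphs that violate the conclusion of Fact \ref{fct:EH}; compare \cite[\S6]{CSt2026}. The difficulty is to retain NIP in the presence of a well-ordering, which lets a formula select the least neighbor of a vertex in an interval. We therefore give each vertex new neighbors throughout the order, and repeat this many times. A fixed formula will then select only vertices from the last few layers.

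\subsection{Construction}

We start with a standard form of Erd\H{o}s's random construction \cite{Erdos}.

\begin{lem}\label{lem:graphs}
For each $N\ge4$ there is a graph $G_N$ on $2n$ vertices, for some $n\ge2N$, that has no cycle of length at most $N$ and has an edge between any two disjoint sets of at least $n/N$ vertices each.
\end{lem}

\begin{proof}
Take a random graph on $3n$ vertices with edge probability $c/n$, where $c=4N^2$. The expected number of cycles of length at most $N$ is at most $N(3c)^N$, independently of $n$. The probability that some two disjoint sets of size at least $n/N$ have no edge between them is at most
\[
3^{3n}(1-c/n)^{n^2/N^2}\le27^ne^{-4n},
\]
which tends to $0$. For large $n$, there is thus an outcome with no such pair of sets and at most $n$ short cycles. Delete $n$ vertices, including one from each short cycle.
\end{proof}

Fix an arbitrary linear order on each $G_N$. For an ordered graph $V$, define an ordered graph $V^*$ on the set
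\[
\{(b,0,b)\mid b\in V\}\ \cup\ \{(b,\varepsilon,a)\mid a,b\in V,\ \varepsilon=\pm1\},
\]
ordered lexicographically. We identify $b\in V$ with $(b,0,b)$. The edges of $V^*$ are those of $V$, together with an edge from $(b,+1,a)$ to $a$ for all $a,b\in V$. This operation creates no new cycles.

Let $M_N$ be the result of applying it $N$ times to $G_N$. Denote the stages by
\[
M_N=V_0\supseteq V_1\supseteq\dots\supseteq V_N=G_N,\qquad V_q=V_{q+1}^*.
\]
An element $x\in V_q\setminus V_{q+1}$ has \emph{rank} $q$ and is a triple $(b,\varepsilon,a)$ with $a,b\in V_{q+1}$. We call $\varepsilon$ its \emph{sign}, and we call $\lc(x)=b$ and $\rc(x)=a$ its \emph{coordinates}.

Let $L$ be the language $\{<,E\}$ of ordered graphs, enlarged for each $q\in\N$ by a predicate $V_q$, a predicate for the elements of rank $q$ and sign $+1$, and two functions $\lc_q,\rc_q$. These functions agree with $\lc,\rc$ on elements of rank $q$ and are the identity elsewhere. In $M_N$, the symbols that have not been given a meaning above are interpreted arbitrarily.

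Let $\cU$ be a monster model of the $L$-theory of any nonprincipal ultraproduct of the $M_N$. In $\cU$, the graph is a forest, $V_q=V_{q+1}^*$ for every $q\in\N$, and each $(V_q;<)$ is an infinite discrete order with endpoints. The elements of $V_\infty=\bigcap_qV_q$ are said to have \emph{infinite rank}. The following property will be used repeatedly:
\begin{equation}\label{eq:neighbor}
\parbox{0.82\textwidth}{If $x$ has finite rank $q$, then its only neighbor in $V_q$ is $\rc(x)$ when its sign is $+1$, and it has no neighbor in $V_q$ when its sign is $-1$.}
\end{equation}

\subsection{Back-and-forth}

All paths are finite and have no repeated vertices. Call $B\subseteq U$ \emph{coordinate-closed} if it contains the coordinates of its elements of finite rank. Call it \emph{closed} if, in addition, it is countable, contains the endpoints of every $V_q$, and contains every path between two of its elements.

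\begin{lem}\label{lem:paths}
Let $B$ be countable and coordinate-closed.
\begin{enumerate}
\item Every vertex of finite rank on a path between two elements of $B$ belongs to $B$.
\item If there is a closed set $A$ with $B\cap V_\infty\subseteq A\subseteq B$, then $B$ is closed.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use induction on the rank. Let $x$ be an interior vertex of the path, of finite rank. By \eqref{eq:neighbor}, one of its two neighbors $x'$ on the path has smaller rank, and then $x=\rc(x')$. By induction $x'\in B$, so $x\in B$.

(2) On a path between elements of $B$, consider a maximal segment of vertices of infinite rank. Each end of the segment is either an end of the path, or equals $\rc(x)$ for a vertex $x$ of finite rank on the path. By (1), both ends lie in $B\cap V_\infty\subseteq A$. Hence the segment lies in $A$. Together with (1), this shows that the path lies in $B$.
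\end{proof}

\begin{dfn}
Let $\cI$ be the set of bijections $f:A\to A'$ between closed sets such that:
\begin{enumerate}
\item $f$ preserves adjacency, non-adjacency, ranks, signs and coordinates.
\item For each $q\in\N$, the restriction of $f$ to $A\cap V_q$ is a partial elementary map of $(V_q;<)$.
\end{enumerate}
\end{dfn}

By quantifier elimination for discrete orders, condition (2) says that $f$ preserves the order, fixes the endpoints of $V_q$, and preserves the number of steps between two elements in $(V_q;<)$. Here all infinite numbers of steps are identified. The set $\cI$ is closed under inverses and under unions of countable chains.

\begin{lem}\label{lem:infinite}
Let $f:A\to A'$ be in $\cI$ and let $e\in V_\infty$. Then $f$ has an extension in $\cI$ whose domain contains $e$.
\end{lem}

\begin{proof}
Assume that $e\notin A$. If $e$ is connected to $A$, take a shortest path from $A$ to $e$. By Lemma \ref{lem:paths}(1) applied to $A\cup\{e\}$, all its vertices outside $A$ have infinite rank. Adding them one at a time, we reduce to the following two cases:
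\begin{enumerate}
\item[(a)] $e$ has a neighbor $v\in A$.
\item[(b)] $e$ is not connected to any element of $A$.
\end{enumerate}
In case (a), $v$ is unique because $A$ is closed. It has infinite rank, since otherwise $e=\rc(v)\in A$.

\begin{clm}
There is $e'\in V_\infty\setminus A'$ such that $f(a)<e'\iff a<e$ for all $a\in A$, and such that $e'$ is adjacent to $f(v)$ in case (a), and is not connected to $A'$ in case (b).
\end{clm}

By saturation, it suffices to find $e'$ in a given $V_q$ that meets the requirements concerning a given finite set $F\subseteq A$. Enlarge $F$ so that it contains the endpoints of $V_0$ and the coordinates of all its elements of rank at most $q$. It stays finite, because coordinates have larger rank. Let $a_1<a_2$ be the consecutive elements of $F$ with $a_1<e<a_2$.

The map $\Lambda=\lc_q\circ\dots\circ\lc_0:U\to V_{q+1}$ is weakly increasing, fixes $V_{q+1}$, and commutes with $f$. Since $e\in V_{q+1}\setminus A$, we have $\Lambda(a_1)<e<\Lambda(a_2)$. So $\Lambda(a_1)$ and $\Lambda(a_2)$ are not consecutive in $V_{q+1}$, and neither are their images under $f$. Choose $b'\in V_{q+1}$ with
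\[
\Lambda(f(a_1))<b'<\Lambda(f(a_2)).
\]
Let $e'$ be the element of rank $q$ given by $(b',+1,f(v))$ in case (a), and by $(b',-1,b')$ in case (b). Since $\Lambda(e')=b'$, we have $f(a_1)<e'<f(a_2)$. In particular, $e'\notin f(F)$.

In case (a), $e'$ is adjacent to $f(v)$. In case (b), \eqref{eq:neighbor} shows that the ranks strictly decrease along any path starting at $e'$, and that each vertex on it is the $\rc$-coordinate of the next. If such a path ended in $f(F)$, the closure property of $F$ would give $e'\in f(F)$, a contradiction. This proves the claim.

Both $A\cup\{e\}$ and $A'\cup\{e'\}$ are closed. The only neighbor of $e'$ in $A'$ is $f(v)$ in case (a), and there is none in case (b). So $f\cup\{(e,e')\}$ satisfies condition (1).

For condition (2), fix $q$. The set $\{x\in V_q\mid\lc_q(x)=e\}$ is an interval of $V_q$ with infinitely many elements on each side of $e$. It is disjoint from $A$, since $A$ is coordinate-closed and $e\notin A$. Hence $e$ is infinitely many steps away in $V_q$ from every element of $A\cap V_q$. The same holds for $e'$ and $A'$. Thus $f\cup\{(e,e')\}\in\cI$.
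\end{proof}

\begin{lem}\label{lem:finite}
Let $f:A\to A'$ be in $\cI$ and let $e\in U$. Then $f$ has an extension in $\cI$ whose domain contains $e$.
\end{lem}

\begin{proof}
Let $C$ be the countable set consisting of $e$ and its iterated coordinates. Applying Lemma \ref{lem:infinite} countably many times, we may assume that $C\cap V_\infty\subseteq A$. Then $B=A\cup C$ is closed by Lemma \ref{lem:paths}(2), and all elements of $B\setminus A$ have finite rank.

We seek an extension $\widetilde f$ of $f$ to $B$ that preserves ranks, signs and coordinates, and satisfies condition (2). These requirements form a partial type in the images of the elements of $B\setminus A$. Consider a finite part of it. Choose $m$ larger than all the indices $q$ that occur in this part, and larger than the ranks of all the elements of $B\setminus A$ that occur in it.

By homogeneity, the restriction of $f$ to $A\cap V_m$ extends to an automorphism $g$ of the linear order $(V_m;<)$. Extend $g$ successively to $V_{m-1},\dots,V_0$ by
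\[
g(b,\varepsilon,a)=(g(b),\varepsilon,g(a)).
\]
The resulting map is an automorphism of $(V_q;<)$ for every $q\le m$. It preserves the ranks, signs and coordinates of the elements of rank less than $m$. By downward induction on the rank, it agrees with $f$ on $A$. So it realizes the chosen finite part, and $\widetilde f$ exists by saturation.

The image of $\widetilde f$ is coordinate-closed, and its elements of infinite rank lie in $A'$. It is therefore closed, by Lemma \ref{lem:paths}(2). By \eqref{eq:neighbor}, adjacency involving a vertex of finite rank is determined by signs and coordinates. All other pairs of elements of $B$ lie in $A$. Hence $\widetilde f$ preserves adjacency and non-adjacency, and $\widetilde f\in\cI$.
\end{proof}

Thus $\cI$ is a back-and-forth system, and every map in $\cI$ is $L$-elementary.

\subsection{NIP}

\begin{prop}\label{prop:UNIP}
$\cU$ has NIP.
\end{prop}

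\begin{proof}
For $0\le i\le n$, let $\gamma_{n,i}(x,y)$ be the vertex at distance $i$ from $x$ on the path from $x$ to $y$, if this path exists and has length $n$. Otherwise let $\gamma_{n,i}(x,y)=x$. A \emph{path term} in the variables $x_1,\dots,x_l$ is a function
\[
\gamma_{n,i}(s(x_j),t(x_k)),
\]
where each of $s$ and $t$ is a composition of the functions $\lc_q$, $\rc_q$, and constant functions whose values are endpoints of some $V_q$. The identity is allowed.

The values of all path terms at a tuple $\overline a$ form a closed set containing $\overline a$. Indeed, they form the union of the paths between elements of a coordinate-closed set. In a forest, such a union contains every path between two of its elements. It is coordinate-closed by Lemma \ref{lem:paths}(1).

Call a formula \emph{basic} if it is obtained by substituting path terms into one of the following relations: $=$, $<$, $E$, a definable unary set, or the graph of a definable unary function. If $\overline a$ and $\overline a'$ satisfy the same basic formulas, then the map $u(\overline a)\mapsto u(\overline a')$, where $u$ ranges over the path terms, belongs to $\cI$. So $\overline a$ and $\overline a'$ have the same type. By compactness, every formula is equivalent to a Boolean combination of basic formulas.

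Call a relation on $U^l$ \emph{simple} if it is a Boolean combination of relations
\[
g(x_j)<h(x_k),
\]
where $g,h:U\to U$ are arbitrary maps, not necessarily definable. Equalities $g(x_j)=h(x_k)$ and conditions on a single variable are simple. Under any partition of the variables, the fibers of $g(x_j)<h(x_k)$ form a chain under inclusion. Hence every simple relation has finite VC-dimension. It remains to show that basic formulas are simple.

Choose a root in each component of the forest. Let $\tau$ fix the roots and send every other vertex to its neighbor in the direction of the root. Then $E(x,y)$ holds if and only if $x\ne y$ and either $\tau(x)=y$ or $\tau(y)=x$. So all the relations in the definition of a basic formula are simple.

The equalities among $\tau^i(x)$ and $\tau^j(y)$, for $i,j\le n$, determine whether $x$ and $y$ are at distance $n$. If they are, these equalities also identify each vertex on the path between them as some $\tau^i(x)$ or $\tau^j(y)$. Consequently, for each path term there is a finite partition of $U^l$ into simple sets, on each of which the term has the form $g(x_j)$. Substituting such terms into a simple relation gives a simple relation.
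\end{proof}

Let $\cM=(\N;<,E)$ be the ordered sum $M_4+M_5+\cdots$ of the ordered graphs $M_N$, with no edges between different summands.

\begin{thm}\label{thm:MNIP}
$\cM$ has NIP.
\end{thm}

\begin{proof}
Each $\{<,E\}$-formula has VC-dimension bounded independently of $N$ in the structures $M_N$. Otherwise it would have the independence property in some nonprincipal ultraproduct, contrary to Proposition \ref{prop:UNIP}.

Let $\varphi(x;y)$ have quantifier rank $c$, with $|x|=1$. Let $A$ be a finite set of $y$-tuples, and let $A_0$ be the set of their entries. Divide $\cM$ into at most $2|A_0|+1$ intervals: the summands that meet $A_0$, and the maximal runs of the other summands. There are no edges between different intervals.

Fix one interval $I$ and a tuple $a\in A$. For $b\in I$, the truth value of $\varphi(b;a)$ depends only on which formulas of quantifier rank at most $c$ are satisfied in $I$ by $b$ together with the entries of $a$ lying in $I$. This follows from the Ehrenfeucht--Fra\"iss\'e game, playing the identity outside $I$. Up to equivalence there are only finitely many such formulas.

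If $I$ does not meet $A_0$, its elements therefore realize boundedly many $\varphi$-types over $A$. If $I=M_N$, the first paragraph bounds the number of these types by a polynomial in $|A_0|$ that does not depend on $N$. Summing over the intervals gives a polynomial bound in $|A|$.
\end{proof}

\subsection{Failure of distality}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The graph $G_N$ is an induced subgraph of $\cM$. Let $X_N$ and $Y_N$ be its lower and upper halves. Take $X'\subseteq X_N$ and $Y'\subseteq Y_N$, each containing at least the fraction $1/N$ of its half. By Lemma \ref{lem:graphs}, there is an edge between $X'$ and $Y'$. There is also a non-edge, because both sets have at least two elements and $G_N$ has no $4$-cycle. So $E$ violates the conclusion of Fact \ref{fct:EH}, and $\cM$ has no distal expansion. Together with Theorem \ref{thm:MNIP}, this proves the assertion about $(\N;<,E)$.

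We now encode $E$ in a sequence. Put $s_i=(i+2)!$, and let $\mathcal S$ be the copy of $\cM$ under $i\mapsto s_i$. By Theorem \ref{thm:Z} and Remark \ref{rmk:two}, $(\Z;<,+,\mathcal S)$ has NIP. Let $\cN$ be the structure that it induces on $\N$. A second application of the same results shows that
\[
\cZ=(\Z;<,+,2^{\cN})
\]
has NIP. The intervals $[s_i,2s_i]$ are pairwise disjoint, so we may define
\[
g(n)=\begin{cases}
2^{s_j}&\text{if $n=s_i+s_j$, where $j<i$ and $E(j,i)$},\\
0&\text{otherwise},
\end{cases}
\qquad r_n=2^n+g(n).
\]
In the first case $g(n)/2^n=2^{-s_i}$. Hence $2^n\le r_n<2^{n+1}$ and $r_{n+1}/r_n\to2$.

The map $2^n\mapsto g(n)$ is definable in $\cZ$, and therefore so is $R=\{r_n\mid n\in\N\}$. Thus $(\Z;<,+,R)$ has NIP. By Theorem \ref{thm:Q}, so does $(\Qp;+,\cdot,p^\Z,p^R)$.

Since $g$ vanishes on odd numbers, the quantity
\[
r_n-2r_{n-1}=g(n)-2g(n-1)
\]
is positive exactly when $g(n)>0$, and it then equals $g(n)$. Let $\varphi(x;y_1,y_2)$ say that there are consecutive elements $z'<z$ of $R$ with $y_1\le z\le y_2$ and $z-2z'=x$. For $j<i$, we obtain
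\[
\varphi(2^{s_j};2^{s_i},2^{2s_i})\iff E(j,i).
\]
So the bipartite graph between $X_N$ and $Y_N$ occurs as an induced subgraph of $\varphi$, for every $N$. By Fact \ref{fct:EH}, $(\Z;<,+,R)$ has no distal expansion. The same relation is definable on $p^\Z$ in $(\Qp;+,\cdot,p^\Z,p^R)$, so this structure has no distal expansion either.
\end{proof}

By Fact \ref{fct:dp}, a non-distal expansion of $(\N;<)$ cannot be dp-minimal. We do not know whether this extends to higher finite ranks.

\begin{qst}
Is every expansion of $(\N;<)$ of finite dp-rank distal?
\end{qst}

\end{document}
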